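\documentclass[10pt]{amsart}

\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\intxv}{\int_{xv}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the semi-classical limit]{A short proof of the semi-classical limit for the Landau-Fermi-Dirac equation}
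\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampaio proved that, as the quantum parameter vanishes, suitable weak solutions of the inhomogeneous Landau-Fermi-Dirac equation converge along a subsequence to a renormalized solution of the Landau equation with defect measure. We give a short and elementary proof, which needs neither velocity averaging nor a diagonal sequence of approximate solutions. Compactness comes from one explicit estimate: truncations of the solutions have a H\"older modulus of continuity in $L^1$, in all variables, uniformly in the quantum parameter.
\end{abstract}

\maketitle

\section{Introduction}

The kinetic equation introduced by Landau in 1936 \cite{landau} describes a collisional plasma through its density $f(t,x,v)\geq 0$, where $x,v\in\R^N$. It is the case $\eps=0$ of
\begin{equation}\label{eq:lfd}
\partial_t f+v\cdot\nabla_x f=\Div_v\big(\abar\,\nabla_v f-\bbar\,F\big),
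\end{equation}
in which
\begin{equation}\label{eq:coeff}
F=f(1-\eps f),\qquad \abar=a*_vF,\qquad \bbar=(\Div a)*_vf,
\end{equation}
and the collision kernel is
\[
a(z)=\Gamma(z)\Pi(z),\qquad \Pi(z)=I-\frac{z\otimes z}{|z|^2}.
\]
The cross section $\Gamma\geq0$ is radial, and Coulomb interactions in $\R^3$ correspond to $\Gamma(z)=|z|^{-1}$. For $\eps>0$, equation \eqref{eq:lfd} is the Landau-Fermi-Dirac (LFD) equation. It models fermions, whose density obeys the Pauli bound $\eps f\leq1$. The semi-classical limit is the passage $\eps\to0$ at the level of solutions.

For large data the two equations come with different notions of solution. For the Landau equation, Lions \cite{lions} proved a compactness theorem and Villani \cite{villani} constructed renormalized solutions with a defect measure. For the LFD equation the Pauli bound makes distributional solutions meaningful, and these were constructed by Sampaio \cite{sampaio-existence}. Golding and Henderson \cite{golding-henderson} have since obtained smooth solutions in the Coulomb case on the torus, with bounds that degenerate as $\eps\to0$.

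Semi-classical limits were established for quantum Boltzmann equations by Dolbeault \cite{dolbeault} and by He, Lu and Pulvirenti \cite{he}, and recently for BGK and Fokker-Planck models in \cite{choi,hyun}. For the LFD equation the limit is the main theorem of Sampaio \cite{sampaio}, whose proof is the only one we know of. That proof builds a weakly compact diagonal sequence of approximate solutions. It applies an averaging lemma with measure-valued sources, and carries the compactness of the averages over to two further nonlinear quantities. It then invokes two results of \cite{sampaio-existence}: an ellipticity estimate outside small exceptional sets, and a criterion for convergence almost everywhere.

The purpose of this article is to prove the same theorem without any of these steps. The main observation is that the degeneracy of the diffusion compensates for itself. If $u$ is a localized truncation of the solution and $\rho=\int u\,dv$, then the diffusion matrix is at least $c\rho^3I$, while $u$ has size $\rho$ in $L^1_v$. Multiplying the two resulting bounds on a velocity increment of $u$ gives fractional regularity in $v$, with no weight and no exceptional set. An identity between translations then spreads this regularity to $x$ and $t$. Nothing beyond textbook real analysis is quoted.

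Several ingredients have well-known sources. The renormalized dissipation bound and the defect measure come from \cite{lions,villani}. Lemma \ref{lem:chain} below is the chain rule of \cite{sampaio}, which we reprove, and we follow that paper in treating the quadratic terms by lower semicontinuity. The ellipticity bound is a variant of one by Desvillettes and Villani \cite{desvillettes-villani}. Fractional regularity in the presence of vacuum was obtained from the renormalized dissipation by Ars\'enio and Masmoudi \cite{arsenio-masmoudi}, for the Boltzmann equation without cutoff. Lemma \ref{lem:transfer} is a crude $L^1$ form of H\"ormander's commutator argument \cite{hormander}, for which see also \cite{aamn}; other transfer results are in \cite{bouchut,arsenio-saint-raymond,niebel}. The idea of combining a one-sided equation with conservation of mass appears in \cite{alexandre-villani}.

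\section{Preliminaries and main result}

We write $\Omega=(0,\infty)\times\R^{2N}$ and $\cT=\partial_t+v\cdot\nabla_x$, and $\intxv$ stands for the integral over $\R^{2N}$. Without a subscript, $\nabla$, $\Div$ and $*$ act on the velocity variable, and $q_*=q(t,x,v_*)$. The space $L^1_2$ is $L^1(\R^{2N})$ with weight $1+|x|^2+|v|^2$. As in \cite{sampaio}, we take $N\geq2$ and assume
\begin{equation}\label{eq:kernel}
a,\ \Div a\in L^1+L^\infty,\qquad \Div\Div a\in\mathcal M+L^\infty,\qquad \Gamma\in L^r_{loc}(\R^N),
\end{equation}
with $r>1$ if $N=2$ and $r=1$ otherwise. Here $\mathcal M$ denotes the finite signed measures. The three-dimensional Coulomb kernel satisfies \eqref{eq:kernel}.

The quadratic term of the renormalized equation and the entropy dissipation are both built from expressions of the form $\sqrt{a(v-v_*)}\,q_*\nabla p$. To define these without regularity, set
\begin{equation}\label{eq:sigma}
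\sigma=\sqrt a=\sqrt\Gamma\,\Pi,\qquad\text{so that}\qquad \Div\sigma=-(N-1)\sqrt\Gamma\,\frac{z}{|z|^2},
\end{equation}
and, for $p,q\in L^2_{loc}(\Omega)$,
\[
[p,q]_\Gamma=\Div_v\big(\sigma(v-v_*)\,p\,q_*\big)-(\Div\sigma)(v-v_*)\,p\,q_* .
\]

\begin{lemma}\label{lem:bracket}
For radial $\Gamma\geq 0$, the map $(\Gamma,p,q)\mapsto[p,q]_\Gamma$ is continuous from $L^r_{loc}\times L^2_{loc}\times L^2_{loc}$ to $\cD'(\Omega\times\R^N_{v_*})$. If $\nabla p\in L^2_{loc}(\Omega)$, then $[p,q]_\Gamma=\sigma(v-v_*)\,q_*\nabla p$.
\end{lemma}

\begin{proof}
The conjugate exponent of $2r$ is less than $N$. By H\"older's inequality, both $\sqrt\Gamma\,\Pi$ and $\sqrt\Gamma\,z/|z|^2$ therefore depend continuously on $\Gamma$ as elements of $L^1_{loc}$. By Young's inequality, $(\kappa,p,q)\mapsto\kappa(v-v_*)pq_*$ is continuous from $L^1_{loc}\times L^2_{loc}\times L^2_{loc}$ to $L^1_{loc}$. This proves the first claim. The second claim and the formula for $\Div\sigma$ are direct computations when $p$, $q$ and $\sqrt\Gamma$ are smooth and $\Gamma$ vanishes near the origin. They extend by density.
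\end{proof}

For $\eps>0$, the entropy and the dissipation field are
\[
H_\eps(f)=\intxv\Big(f\log f+f+\frac{1-\eps f}{\eps}\log(1-\eps f)\Big),\qquad
D_\eps(f)=2(Z-Z^\sharp),
\]
where $Z=[\eps^{-1/2}\arcsin\sqrt{\eps f},\sqrt F]_\Gamma$ and $\sharp$ exchanges $v$ and $v_*$. For $\eps=0$ we put $H_0(f)=\intxv f\log f$ and define $D_0(f)$ with $Z=[\sqrt f,\sqrt f]_\Gamma$. The entropy dissipation is $\int|D_\eps(f)|^2dv_*$. The first definition collects the requirements common to the two equations.

\begin{definition}\label{def:admissible}
Let $\eps\geq0$. A function $f\in C([0,\infty);\cD'(\R^{2N}))\cap L^\infty_{loc}([0,\infty);L^1_2)$ is $\eps$-admissible with initial datum $f_0\in L^1_2$ if $f\geq0$, $\eps f\leq1$, $f(0)=f_0$ and, for every $t\geq0$,
\begin{gather}
\intxv f(t)\psi=\intxv f_0\psi\quad\text{for }\psi=1,v_1,\dots,v_N,\label{eq:mass}\\
\intxv f(t)\psi\leq\intxv f_0\psi\quad\text{for }\psi=|v|^2,\ |x-tv|^2,\label{eq:energy}\\
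H_\eps(f(t))+\tfrac12\|D_\eps(f)\|^2_{L^2((0,t)\times\R^{3N})}\leq H_\eps(f_0).\label{eq:entropy}
\end{gather}
\end{definition}

For $\delta>0$ let
\[
\beta_\delta(s)=\frac{s}{1+\delta s},\qquad \gamma_\delta(s)=-\frac{2\sqrt2}{\sqrt{\delta(1+\delta s)}},
\]
so that $(\gamma_\delta')^2=-\beta_\delta''$. For bounded $p$, the expression $\abar\nabla p$ means $\Div(\abar p)-p\Div\abar$.

\begin{definition}\label{def:renormalized}
A $0$-admissible function $f$ is a renormalized solution of the Landau equation with defect measure if, for each $\delta>0$, the distribution $[\gamma_\delta(f),\sqrt f]_\Gamma$ lies in $L^2_{loc}(\Omega;L^2(\R^N_{v_*}))$ and
\begin{equation}\label{eq:renormalized}
\begin{split}
\cT\beta_\delta(f)={}&\Div\big(\abar\nabla\beta_\delta(f)-\bbar\beta_\delta(f)\big)+\big(\beta_\delta(f)-f\beta_\delta'(f)\big)\Div\bbar\\
&+\int\big|[\gamma_\delta(f),\sqrt f]_\Gamma\big|^2dv_*+\mu_\delta
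\end{split}
\end{equation}
in $\cD'(\Omega)$, where $\mu_\delta\geq0$ is a measure that is finite on every set $(0,T)\times\R^N\times B_R$.
\end{definition}

The integral in \eqref{eq:renormalized} is the meaning given to $-\beta_\delta''(f)\,\abar\nabla f\cdot\nabla f$ in \cite[Remark 2]{sampaio}.

\begin{definition}\label{def:suitable}
Let $\eps>0$. An $\eps$-admissible distributional solution $f$ of \eqref{eq:lfd} is a suitable weak solution if there is a sequence $(f_m,\abar^m,\bbar^m)$, called an approximation scheme, such that:
\begin{enumerate}
\item[I.] $0\leq f_m\leq\eps^{-1}$, $\nabla f_m\in L^2_{loc}(\Omega)$, the matrix $\abar^m$ is symmetric, the functions $\abar^m$, $\Div\abar^m$, $\bbar^m$, $\Div\bbar^m$ are locally bounded, and
\[
\cT f_m=\Div\big(\abar^m\nabla f_m-\bbar^mf_m(1-\eps f_m)\big)\quad\text{in }\cD'(\Omega);
\]
\item[II.] $(f_m,\abar^m,\Div\abar^m,\bbar^m,\Div\bbar^m)\to(f,\abar,\Div\abar,\bbar,\Div\bbar)$ in $L^1_{loc}(\Omega)$.
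\end{enumerate}
\end{definition}

In \cite{sampaio} the schemes also satisfy global bounds, which we shall not need. We can now state \cite[Theorem 1]{sampaio}.

\begin{theorem}\label{thm:main}
Let $\eps_n\to0$, and let $f^n$ be a suitable weak solution of the LFD equation with parameter $\eps_n$, initial datum $f_0^n$ and approximation scheme $(f^n_m,\abar^{n,m},\bbar^{n,m})_m$. Assume that
\begin{equation}\label{eq:lower}
\abar^{n,m}\geq(\Gamma_m\Pi)*\big(f^n_m(1-\eps_nf^n_m)\big),
\end{equation}
where the radial functions $\Gamma_m$ converge to $\Gamma$ in $L^r_{loc}(\R^N)$ and satisfy $\Gamma_m\geq K_R>0$ on each ball $B_R$. Assume also that $f_0^n\to f_0$ in $\cD'(\R^{2N})$, with
\begin{equation}\label{eq:data}
\intxv f^n_0(1+|x|^2+|v|^2+\log f_0^n)\to\intxv f_0(1+|x|^2+|v|^2+\log f_0)<\infty.
\end{equation}
Then a subsequence of $(f^n)$ converges, in $L^1((0,T)\times\R^{2N})$ for every $T$, to a renormalized solution of the Landau equation with defect measure and initial datum $f_0$.
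\end{theorem}

\begin{remark}
Only \eqref{eq:data} is displayed in \cite{sampaio}, where the convergence of $f_0^n$ to $f_0$ is used tacitly. Writing it out costs no generality. Sections \ref{sec:bounds} to \ref{sec:time} use only that the left side of \eqref{eq:data} is bounded, and they show that the limit starts from the weak limit of the data. The limit can thus have datum $f_0$ only if $f^n_0\weakto f_0$ along the subsequence.
\end{remark}

\begin{remark}
Three conventions in Definition \ref{def:admissible} deserve mention. The $L^1_2$ bound is read locally in time, since the moment in $x$ grows even under free transport. Up to a multiple of the conserved mass, $H_\eps$ is the quantum entropy as normalized in \cite[Section 6.3]{sampaio}. Finally, the inequality for $|x-tv|^2$ is the one printed in \cite{sampaio}; the proof is unchanged if its right side is replaced throughout by $\intxv f_0|x|^2$.
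\end{remark}

The hypotheses of Theorem \ref{thm:main} are in force from now on. Section \ref{sec:bounds} records the moment and entropy bounds. In Section \ref{sec:renormalization} we write the renormalized equation as an inequality that survives strong limits, so that one lemma handles both $m\to\infty$ and $n\to\infty$. Section \ref{sec:compactness} contains the compactness estimate, and Section \ref{sec:proof} concludes.

\section{Uniform integrability}\label{sec:bounds}

\begin{lemma}\label{lem:bounds}
For every $T>0$ there is a constant $C_T$ such that, for all $n$ and $t\in[0,T]$,
\begin{equation}\label{eq:bounds}
\intxv f^n(t)\big(1+|x|^2+|v|^2+|\log f^n(t)|\big)\leq C_T.
\end{equation}
Moreover,
\[
\omega_T(\delta):=\sup_n\sup_{0\leq t\leq T}\intxv\min\big(\delta f^n(t)^2,f^n(t)\big)\to0\quad\text{as }\delta\to0,
\]
and, for $t\in[0,T]$,
\begin{equation}\label{eq:entropy-n}
H_0(f^n(t))+\tfrac12\|D_{\eps_n}(f^n)\|^2_{L^2((0,t)\times\R^{3N})}\leq H_0(f_0^n)+\omega_T(\eps_n).
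\end{equation}
\end{lemma}

\begin{proof}
For $s,w\geq0$, convexity gives
\begin{equation}\label{eq:young}
s\log s+sw+e^{-w}\geq0,\qquad\text{hence}\qquad s|\log s|\leq s\log s+2sw+2e^{-w}.
\end{equation}
Taking $w=(|x|^2+|v|^2)/4$, we deduce \eqref{eq:bounds} at $t=0$ from \eqref{eq:data}. The moments at later times are bounded by \eqref{eq:mass} and \eqref{eq:energy}. Since $0\leq y+(1-y)\log(1-y)\leq y^2$ on $[0,1]$, we have
\[
0\leq H_{\eps_n}(f^n(t))-H_0(f^n(t))\leq\intxv\eps_nf^n(t)^2\leq\omega_T(\eps_n),
\]
so \eqref{eq:entropy} implies \eqref{eq:entropy-n}. As $\omega_T\leq\sup_n\intxv f_0^n$, the inequalities \eqref{eq:entropy-n} and \eqref{eq:young} complete the proof of \eqref{eq:bounds}. Splitting at the level $f^n=\delta^{-1/2}$ then gives $\omega_T(\delta)\leq C_T(\sqrt\delta+2/|\log\delta|)$ for $\delta<1$.
\end{proof}

\section{From suitable solutions to a renormalized inequality}\label{sec:renormalization}

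Let $\beta\in C^2([0,\infty))$ satisfy $\beta(0)=0$ and $|\beta'(s)|\leq C(1+s)^{-2}$, and put
\[
P_\eps(s)=\int_0^s(1-2\eps\tau)\beta'(\tau)\,d\tau.
\]
Consider $\eps\geq0$, a nonnegative $g\in L^1_{loc}(\Omega)$ with $\eps g\leq1$, and coefficients $\Abar,\Bbar$ for which
\[
\Lambda:=|\Abar|+|\Div\Abar|+|\Bbar|+|\Div\Bbar|\in L^1_{loc}(\Omega).
\]
Writing $G=g(1-\eps g)$, we associate with $(\eps,g,\Abar,\Bbar)$ the distribution
\[
\cL_\beta=\Div\Div\big(\beta(g)\Abar\big)-\Div\big(\beta(g)\Div\Abar+P_\eps(g)\Bbar\big)+\big(P_\eps(g)-G\beta'(g)\big)\Div\Bbar.
\]
The functions $\beta(g)$, $P_\eps(g)$ and $G\beta'(g)$ are bounded in terms of $\beta$ alone. Thus, with $j$ a multi-index,
\begin{equation}\label{eq:structure}
\cL_\beta=\sum_{|j|\leq2}\partial_v^jE_j,\qquad|E_j|\leq C_\beta\Lambda.
\end{equation}
For the coefficients \eqref{eq:coeff}, the function $\Lambda$ is controlled by the mass. Indeed, \eqref{eq:kernel} gives
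\begin{equation}\label{eq:convolution}
\|\kappa*p\|_{L^1(\R^N\times B_R)}\leq C_R\|p\|_{L^1(\R^{2N})}\quad\text{for }\kappa=a,\ \Div a,\ \Div\Div a.
\end{equation}

\begin{lemma}\label{lem:chain}
If $(g,\Abar,\Bbar)$ is a term of an approximation scheme, then
\[
\cT\beta(g)-\cL_\beta=-\beta''(g)\,\Abar\nabla g\cdot\nabla g\quad\text{in }\cD'(\Omega).
\]
\end{lemma}

\begin{proof}
We have $\cT g=\Div J$ with $J=\Abar\nabla g-\Bbar G\in L^2_{loc}$. Mollification in $(t,x)$ commutes with $\cT$, so the mollified functions satisfy $\cT g_\ell=\Div J_\ell$. Since $g_\ell$ is bounded and locally $H^1$ in all variables, we may test this equation with $\beta'(g_\ell)\varphi$, where $\varphi\in C_c^\infty(\Omega)$. As $g_\ell$, $\nabla g_\ell$ and $J_\ell$ converge in $L^2_{loc}$, we obtain in the limit
\[
\cT\beta(g)=\Div\big(\beta'(g)J\big)-\beta''(g)J\cdot\nabla g.
\]
It remains to insert $\beta'(g)\Abar\nabla g=\Div(\beta(g)\Abar)-\beta(g)\Div\Abar$ and
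\[
\beta''(g)G\,\Bbar\cdot\nabla g=\Bbar\cdot\nabla Y=\Div(Y\Bbar)-Y\Div\Bbar,\qquad Y=G\beta'(g)-P_\eps(g).\qedhere
\]
\end{proof}

Given a radial function $0\leq\widetilde\Gamma\in L^r_{loc}$, we say that $(\eps,g,\Abar,\Bbar,\widetilde\Gamma)$ satisfies the \emph{renormalized inequality} if, for every $\delta>0$,
\begin{equation}\label{eq:inequality}
W:=[\gamma_\delta(g),\sqrt G]_{\widetilde\Gamma}\in L^2_{loc}(\Omega;L^2(\R^N_{v_*}))\quad\text{and}\quad
\cT\beta_\delta(g)-\cL_{\beta_\delta}\geq\int|W|^2dv_*\ \text{ in }\cD'(\Omega).
\end{equation}

\begin{lemma}\label{lem:closed}
Let $(\eps_\ell,g_\ell,\Abar_\ell,\Bbar_\ell,\widetilde\Gamma_\ell)$ satisfy \eqref{eq:inequality} for each $\ell$. Suppose that $\eps_\ell$ converges, that $g_\ell$, $\Abar_\ell$, $\Div\Abar_\ell$, $\Bbar_\ell$, $\Div\Bbar_\ell$ converge in $L^1_{loc}(\Omega)$, and that $\widetilde\Gamma_\ell$ converges in $L^r_{loc}$. Then the limit satisfies \eqref{eq:inequality}.
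\end{lemma}

\begin{proof}
We may assume that $g_\ell\to g$ almost everywhere. The functions of $g_\ell$ that occur in $\cL_{\beta_\delta}$ then converge boundedly almost everywhere, so the left side of the inequality converges in $\cD'(\Omega)$. In particular, $W_\ell$ is bounded in $L^2(K\times\R^N)$ for every compact $K\subset\Omega$.

Since $\gamma_\delta$ is bounded and $G_\ell\leq g_\ell$, we also have $\gamma_\delta(g_\ell)\to\gamma_\delta(g)$ and $\sqrt{G_\ell}\to\sqrt G$ in $L^2_{loc}$. By Lemma \ref{lem:bracket}, $W_\ell\to W$ in distributions, and hence weakly in each $L^2(K\times\R^N)$. Therefore $\int\varphi|W|^2\leq\liminf\int\varphi|W_\ell|^2$ for $0\leq\varphi\in C_c^\infty(\Omega)$, and \eqref{eq:inequality} follows.
\end{proof}

\begin{proposition}\label{prop:inequality}
Each $f^n$ satisfies \eqref{eq:inequality}, with parameter $\eps_n$, cross section $\Gamma$ and its own coefficients \eqref{eq:coeff}.
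\end{proposition}

\begin{proof}
For $g=f^n_m$, the hypothesis \eqref{eq:lower} and Lemma \ref{lem:bracket} give
\[
-\beta_\delta''(g)\,\abar^{n,m}\nabla g\cdot\nabla g=\abar^{n,m}\nabla\gamma_\delta(g)\cdot\nabla\gamma_\delta(g)\geq\int\big|[\gamma_\delta(g),\sqrt G]_{\Gamma_m}\big|^2dv_*.
\]
By Lemma \ref{lem:chain}, $(\eps_n,f^n_m,\abar^{n,m},\bbar^{n,m},\Gamma_m)$ satisfies \eqref{eq:inequality}. Let $m\to\infty$ and apply Lemma \ref{lem:closed}.
\end{proof}

\section{Compactness of truncated solutions}\label{sec:compactness}

In this section $\|\cdot\|$ is the norm of $L^1(\R^{1+2N})$. For $k\geq1$, fix a smooth function $\phi_k$ on $[0,\infty)$ with $0\leq\phi_k(s)\leq s$, such that $\phi_k(s)=s$ for $s\leq k$ and $\phi_k(s)=0$ for $s\geq2k$. Our goal is the following estimate.

\begin{proposition}\label{prop:holder}
Let $k\geq1$ and $\chi\in C_c^\infty(\Omega)$, with $0\leq\chi\leq1$. There is a constant $C$ such that, for every $n$ with $\eps_n\leq1/(4k)$, the function $u^n=\chi\phi_k(f^n)$ satisfies
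\[
\|u^n(\cdot+\zeta)-u^n\|\leq C|\zeta|^{1/16}\quad\text{for all }\zeta\in\R^{1+2N}.
\]
\end{proposition}

We make no attempt to optimize the exponent.

\subsection{From velocity to position and time}

We use three groups of isometries of $L^1(\R^{1+2N})$:
\[
V_hu=u(t,x,v+h),\qquad X_yu=u(t,x+y,v),\qquad S_su=u(t+s,x+sv,v).
\]
They satisfy $X_{sh}=V_{-h}S_{-s}V_hS_s$, and consequently
\begin{equation}\label{eq:commutator}
\|X_{sh}u-u\|\leq2\|S_su-u\|+2\|V_hu-u\|.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $u$ vanish for $|v|>R$ and solve $\cT u=\sum_{|j|\leq2}\partial_v^jE_j$ in $\cD'(\R^{1+2N})$. If
\[
\|u\|+\sum_j\|E_j\|\leq1\qquad\text{and}\qquad\|V_hu-u\|\leq|h|^{2/5}\quad\text{for all }h\in\R^N,
\]
then $\|u(\cdot+\zeta)-u\|\leq C|\zeta|^{1/16}$ for all $\zeta\in\R^{1+2N}$, where $C$ depends only on $N$ and $R$.
\end{lemma}

\begin{proof}
Mollification in $x$ preserves the hypotheses, and the conclusion is stable under limits in $L^1$. We may therefore assume that
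\[
M:=\sup_{y\neq0}|y|^{-1/15}\|X_yu-u\|<\infty.
\]
Let $\Theta$ be a smooth probability density supported in $B_1\times B_1$. For $0<\eta\leq1$, set $\Theta_\eta(y,h)=\eta^{-4N}\Theta(y/\eta^3,h/\eta)$ and $u_\eta=u*_{x,v}\Theta_\eta$. Then
\[
\cT u_\eta=\sum_jE_j*_{x,v}\partial_h^j\Theta_\eta+u*_{x,v}(h\cdot\nabla_y\Theta_\eta),
\]
and each kernel on the right has $L^1$ norm at most $C\eta^{-2}$. Hence
\begin{equation}\label{eq:mollified}
\|\cT u_\eta\|\leq C\eta^{-2},\qquad\|u-u_\eta\|\leq M\eta^{1/5}+\eta^{2/5}.
\end{equation}
Since $\|S_su_\eta-u_\eta\|\leq|s|\,\|\cT u_\eta\|$, inequality \eqref{eq:commutator} yields
\[
\|X_{sh}u-u\|\leq4(M+1)\eta^{1/5}+C|s|\eta^{-2}+2|h|^{2/5}.
\]
Put $L=8^{15}$. Given $0<|y|\leq L$, define $\eta$ by $|y|=L\eta^3$, and write $y=sh$ with $|h|=\eta^{1/2}$ and $s=L\eta^{5/2}$. Then $\eta^{1/5}=|y|^{1/15}/8$, so
\[
\|X_yu-u\|\leq(M/2+C)\,|y|^{1/15}.
\]
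For $|y|>L$ the same bound follows from $\|u\|\leq1$. Thus $M\leq M/2+C$, that is, $M\leq2C$.

Finally, $\|\nabla_{x,v}u_\eta\|\leq C\eta^{-3}$, and the same bound holds for $\partial_tu_\eta=\cT u_\eta-v\cdot\nabla_xu_\eta$. Together with \eqref{eq:mollified}, this gives $\|u(\cdot+\zeta)-u\|\leq C\eta^{1/5}+C|\zeta|\eta^{-3}$. If $0<|\zeta|\leq1$, take $\eta=|\zeta|^{5/16}$. For $|\zeta|>1$ the claim is trivial.
\end{proof}

\subsection{Regularity in velocity}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Let $K=\supp\chi$, and choose $R$ with $|v|<R$ on $K$. Fix $0\leq\tilde\chi\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Set
\[
(g,\Abar,\Bbar)=(f^n_m,\abar^{n,m},\bbar^{n,m}),\qquad u=\chi\phi_k(g),\qquad\rho(t,x)=\int u\,dv.
\]
The constants $c,C>0$ below do not depend on $n$ or $m$. By \eqref{eq:convolution}, the bound on the mass and the convergence of the coefficients, we have $\int_{\supp\tilde\chi}\Lambda\leq C$ once $m$ is large enough, depending on $n$. We show that, for such $m$, Lemma \ref{lem:transfer} applies to $u/C$. The proposition then follows by letting $m\to\infty$.

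\proofpart{I}{The equation for $u$.}
Test Lemma \ref{lem:chain}, for $\beta=\beta_1$, with $\tilde\chi$. Since $\Abar\geq0$ and $-\beta_1''(s)=2(1+s)^{-3}$, we deduce from \eqref{eq:structure} that
\begin{equation}\label{eq:dissipation}
\int_{K\cap\{g\leq2k\}}\Abar\nabla g\cdot\nabla g\leq C.
\end{equation}
The same lemma, for $\beta=\phi_k$, gives
\[
\cT u=\phi_k(g)\,\cT\chi+\chi\cL_{\phi_k}-\chi\phi_k''(g)\,\Abar\nabla g\cdot\nabla g.
\]
By \eqref{eq:structure}, \eqref{eq:dissipation} and the Leibniz rule, the right side has the form $\sum_{|j|\leq2}\partial_v^jE_j$ with $\|E_j\|\leq C$. Also $0\leq u\leq2k$, so $\|u\|\leq C$ and $\rho\leq C$.

\proofpart{II}{Ellipticity.}
Fix $(t,x)$, a velocity $v\in B_R$ and a unit vector $\xi$, and choose a unit vector $e\perp\xi$. For $v_*\in B_R$,
\[
\Pi(v-v_*)\xi\cdot\xi=1-\frac{((v-v_*)\cdot\xi)^2}{|v-v_*|^2}\geq\frac{((v-v_*)\cdot e)^2}{4R^2}.
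\]
The integral of $u_*$ over the slab $|(v-v_*)\cdot e|\leq\lambda$ is at most $4k\lambda(2R)^{N-1}$. For $\lambda=\rho/(8k(2R)^{N-1})$, at least half of the mass $\rho$ therefore lies outside the slab. Hence
\[
(\Pi*u)\,\xi\cdot\xi\geq\frac{\lambda^2}{4R^2}\cdot\frac\rho2=c\rho^3.
\]
Because $\eps_n\leq1/(4k)$ and $u$ vanishes where $g\geq2k$, we have $u\leq2g(1-\eps_ng)$. It now follows from \eqref{eq:lower} that
\[
\Abar\geq\tfrac12K_{2R}\,\Pi*u\geq c\rho^3I\quad\text{for }|v|<R.
\]
Combining this with \eqref{eq:dissipation} and $\nabla u=\phi_k(g)\nabla\chi+\chi\phi_k'(g)\nabla g$, we obtain
\begin{equation}\label{eq:weighted}
\int_\Omega\rho^3|\nabla u|^2\leq C.
\end{equation}

\proofpart{III}{Removing the weight.}
The increment $\Delta(t,x)=\int|V_hu-u|\,dv$ obeys the two bounds
\[
\Delta\leq2\rho,\qquad\Delta^2\leq|h|^2\Big(\int|\nabla u|\,dv\Big)^2\leq|h|^2|B_R|\int|\nabla u|^2dv.
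\]
Multiply the cube of the first by the second and integrate. By \eqref{eq:weighted}, $\iint\Delta^5\,dtdx\leq C|h|^2$. Since $\Delta$ is supported in a fixed bounded set, H\"older's inequality gives $\|V_hu-u\|\leq C|h|^{2/5}$, which is the last hypothesis of Lemma \ref{lem:transfer}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Strong convergence and the limit equation}

Fix $T>0$. If $R$ is large and $\chi=1$ on $[1/R,T]\times B_R\times B_R$, Lemma \ref{lem:bounds} gives
\[
\sup_n\|f^n-\chi\phi_k(f^n)\|_{L^1((0,T)\times\R^{2N})}\leq C_T/R+T\omega_T(1/k).
\]
For fixed $\chi$ and $k$, the sequence $(\chi\phi_k(f^n))_n$ is relatively compact in $L^1$, by Proposition \ref{prop:holder} and the Kolmogorov-Riesz theorem. Hence $(f^n)$ is totally bounded in $L^1((0,T)\times\R^{2N})$. We pass to a subsequence that converges in these spaces for every $T$, and almost everywhere, to some $f\geq0$.

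The functions $F^n=f^n(1-\eps_nf^n)$ converge to $f$ in the same sense, because $\intxv(f^n-F^n)\leq\omega_T(\eps_n)$ on $[0,T]$. By \eqref{eq:convolution}, the coefficients of $f^n$ and their divergences converge in $L^1_{loc}(\Omega)$ to those of $f$. Proposition \ref{prop:inequality} and Lemma \ref{lem:closed} now show that $f$ satisfies \eqref{eq:inequality} with $\eps=0$. The difference of the two sides is a nonnegative distribution, hence a measure $\mu_\delta\geq0$. Since $P_0=\beta_\delta$, this is exactly \eqref{eq:renormalized}.

To bound $\mu_\delta$, test \eqref{eq:renormalized} with $\varphi=\theta(t)\psi(x/\ell)\psi(v/R)$ for large $\ell$. Here $\psi\in C_c^\infty(B_2)$ equals $1$ on $B_1$, the function $\theta\in C_c^\infty((0,T+1))$ equals $1$ on $[1/\ell,T]$, both take values in $[0,1]$, and $\int|\theta'|=2$. The mass of $f$ is bounded in time and $\beta_\delta(f)\leq f$, so \eqref{eq:structure} and \eqref{eq:convolution} give
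\[
\int\varphi\,d\mu_\delta\leq\int_\Omega f\,|\cT\varphi|+|\langle\cL_{\beta_\delta},\varphi\rangle|\leq C_{\delta,T,R}.
\]
Letting $\ell\to\infty$, we see that $\mu_\delta$ is finite on $(0,T)\times\R^N\times B_R$. It remains to show that $f$ is $0$-admissible.

\subsection{Continuity in time and the initial datum}\label{sec:time}

Let $\psi\in C_c^\infty(\R^{2N})$, with $0\leq\psi\leq1$. By Proposition \ref{prop:inequality}, \eqref{eq:structure} and \eqref{eq:convolution}, we have $\frac{d}{dt}\intxv\beta_\delta(f^n)\psi\geq-C_{\delta,\psi}$ in $\cD'((0,\infty))$, uniformly in $n$. Since $0\leq f^n-\beta_\delta(f^n)\leq\min(\delta(f^n)^2,f^n)$, it follows that
\begin{equation}\label{eq:one-sided}
\intxv\big(f^n(t)-f^n(s)\big)\psi\geq-C_{\delta,\psi}(t-s)-\omega_T(\delta).
\end{equation}
This holds first for almost all $s<t$ in $[0,T]$, and then for all of them because $f^n\in C([0,\infty);\cD')$.

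Conservation of mass supplies the opposite bound. Take $\tilde\psi\in C_c^\infty(\R^{2N})$ with $\psi\leq\tilde\psi\leq1$ and $\tilde\psi=1$ on $B_R\times B_R$, and write $\psi=1-(\tilde\psi-\psi)-(1-\tilde\psi)$. Applying \eqref{eq:mass}, \eqref{eq:one-sided} and \eqref{eq:bounds} to the three terms respectively, we get
\[
\intxv\big(f^n(t)-f^n(s)\big)\psi\leq C_{\delta,\tilde\psi-\psi}(t-s)+\omega_T(\delta)+C_TR^{-2}.
\]
As $\delta$ and $R$ are arbitrary, the functions $t\mapsto\intxv f^n(t)\psi$ are equicontinuous on $[0,T]$. They converge in $L^1(0,T)$, and therefore uniformly. For each $t$, the sequence $(f^n(t))_n$ is relatively weakly compact in $L^1$, by \eqref{eq:bounds} and the Dunford-Pettis theorem. After modifying $f$ on a null set of times, we conclude that $f\in C([0,\infty);\cD')$ and
\begin{equation}\label{eq:every-time}
f^n(t)\weakto f(t)\quad\text{in }L^1(\R^{2N}),\text{ for every }t\geq0.
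\end{equation}
In particular, $f(0)$ is the weak limit of $f^n_0$.

\subsection{Conservation laws and entropy inequality}

By the assumption on the data, $f(0)=f_0$. In view of \eqref{eq:every-time} and \eqref{eq:bounds}, we have $\intxv f^n(t)\psi\to\intxv f(t)\psi$ for every continuous $\psi$ of at most linear growth. We also have
\begin{equation}\label{eq:lsc}
\intxv f(t)\psi\leq\liminf_n\intxv f^n(t)\psi\quad\text{for continuous }\psi\geq0,\qquad H_0(f(t))\leq\liminf_nH_0(f^n(t)).
\end{equation}
For the entropy, take $w=|x|+|v|$ in \eqref{eq:young}. The integrand $s\log s+sw+e^{-w}$ is nonnegative and convex in $s$, so its integral is weakly lower semicontinuous, while $\intxv f^n(t)w$ converges.

Apply \eqref{eq:lsc} at $t=0$ with $\psi=1+|x|^2+|v|^2$. By \eqref{eq:data}, the sum of this moment and the entropy converges to its value at $f_0$, so each of the two does. Applying \eqref{eq:lsc} to $C(1+|x|^2+|v|^2)\pm\psi$, we then find that $\intxv f_0^n\psi\to\intxv f_0\psi$ for every continuous $\psi$ of at most quadratic growth. Thus \eqref{eq:mass} and \eqref{eq:energy} pass to the limit, and $f\in L^\infty_{loc}([0,\infty);L^1_2)$.

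Finally, $\eps_n^{-1/2}\arcsin\sqrt{\eps_nf^n}$ and $\sqrt{F^n}$ tend to $\sqrt f$ almost everywhere and are bounded by $\frac\pi2\sqrt{f^n}$, so they converge in $L^2_{loc}(\Omega)$. By Lemma \ref{lem:bracket}, $D_{\eps_n}(f^n)\to D_0(f)$ in distributions. By Lemma \ref{lem:bounds} this sequence is bounded in $L^2((0,t)\times\R^{3N})$, so it converges weakly there. Taking the lower limit in \eqref{eq:entropy-n} gives
\[
H_0(f(t))+\tfrac12\|D_0(f)\|^2_{L^2((0,t)\times\R^{3N})}\leq H_0(f_0)\quad\text{for every }t\geq0.
\]
Hence $f$ is $0$-admissible with datum $f_0$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
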